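# A degree theorem for sutured compression bodies and the minimal relations among handleslides

Claude

*Autonomous unpublished manuscript*

**Abstract.** Qin proved that the graph of cut-systems and handleslides of a sutured compression body becomes simply connected when six kinds of 2-cells are attached. We extend this to all dimensions: the complex of meridian systems of degree at most $k$ is $(k-1)$-connected, and the case $k=2$ implies Qin's theorem. Consequently, Qin's complex is the 2-skeleton of a contractible complex whose $k$-cells are supported on subsurfaces of Euler characteristic at least $-k$. We also determine, for every sutured compression body, exactly which of the six kinds of 2-cells are needed. For naturality of Heegaard invariants, three kinds suffice.

## 1. Introduction

Let $\Sigma$ be a compact oriented surface, each component of which has nonempty boundary. An *attaching set* is a collection $\delta$ of disjoint simple closed curves such that every component of $\Sigma\setminus\delta$ meets $\partial\Sigma$. The sutured compression body $C=C(\delta)$ is obtained from $\Sigma\times[0,1]$ by attaching 2-handles along $\delta\times\{1\}$. We identify $\Sigma$ with $\Sigma\times\{0\}$.

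A *cut-system* of $C$ is an isotopy class of attaching sets $\alpha$ with $C(\alpha)\cong C$ relative to $\Sigma$. When $\Sigma$ is connected of genus $g\ge1$ with one boundary circle and $|\delta|=g$, we write $C=H_g$. This is the case of singly pointed Heegaard diagrams.

### Previous results

Let $Y_1(C)$ be the graph of cut-systems and handleslides. Juhász, Thurston and Zemke [JTZ, Appendix A] listed six types of loops in this graph: a triangle (Tri), four squares (I, II, III, IV) and a pentagon (Pent). We recall them in §5. Let $Y_2(C)$ be obtained by filling all of them.

Building on Wajnryb [W], they sketched a proof that $Y_2(H_g)$ is simply connected. Qin [Q, Theorem 1.1] proved that $Y_2(C)$ is connected and simply connected for every $C$. To my knowledge this is the strongest previous result. The same six loops are used by Abouzaid and Manolescu [AM, Definition 5.5] in their work on Heegaard Floer homology over $\mathbb Z$.

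### New results

Homology has $\mathbb F_2$ coefficients throughout. Let $L\subset H_1(\Sigma)$ be the kernel of the map to $H_1(C)$. It has basis $\delta$.

A *meridian* is an isotopy class of simple closed curves that bound discs in $C$ but not in $\Sigma$. Boundary-parallel curves are allowed. A *system* is a set $S$ of distinct, pairwise disjoint meridians. It is *complete* if its homology classes span $L$.

The *regions* of $S$ are the components of $\Sigma$ cut along $S$. A region is *outer* if it meets $\partial\Sigma$, and *inner* otherwise. Define
$$\deg S=-\sum_{P\text{ inner}}\chi(P).$$
Let $\mathcal D=\mathcal D(C)$ be the poset of complete systems under inclusion, and let $\mathcal D_k$ be the subposet of systems of degree at most $k$. We identify posets with their order complexes. We will see that $\mathcal D_0$ is the set of cut-systems and that $\mathcal D_1$ records handleslides.

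**Theorem A.** *For every $C$ and every $k\ge0$, the complex $\mathcal D_k(C)$ has dimension at most $k$ and is $(k-1)$-connected.*

*This is optimal: $\mathcal D_k(H_g)$ is not $k$-connected for $0\le k\le 2g-3$, and is contractible for $k\ge 2g-2$.*

For a set $\mathcal T$ of loop types, let $Y^{\mathcal T}(C)$ be $Y_1(C)$ with all loops of those types filled. Say that a component of $\Sigma$ has *rank* $n$ if it contains exactly $n$ curves of $\delta$.

**Theorem B.** *The complex $Y^{\mathcal T}(C)$ is simply connected if and only if both of the following hold.*

1. *$\mathcal T$ contains each of the types Tri, I, Pent that occurs in $Y_1(C)$.*
2. *If a square of type IV occurs on a component of rank two, then $\mathcal T$ contains IV.*

Thus types II and III are never needed. For $H_g$ the unique minimal list is:

| Genus | Types needed |
|---|---|
| $2$ | Tri, IV |
| $3$ | Tri, Pent |
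| $\ge4$ | Tri, I, Pent |

**Theorem C.** *$Y_2(C)$ is the 2-skeleton of a contractible CW complex with the following property. For each $k$-cell there is a subsurface $W\subset\Sigma$, with no disc or annulus components and with $\chi(W)\ge-k$, such that the cell lies in a subcomplex whose vertices differ only by curves in $W$.*

*Moreover, $\pi_2(Y_2(C))$ is generated by the images of the groups $\pi_2(Y_2(C_W))$, where $C_W$ ranges over sutured compression bodies on such subsurfaces with $\chi(W)\ge-3$.*

The bodies $C_W$ are defined in §7. For each $k$ there are finitely many homeomorphism types of $W$, independently of $C$. The higher cells in Theorem C are chosen inductively rather than listed. The explicit model is $\mathcal D_k$.

Qin defines *tight Heegaard invariants* and shows that they extend uniquely to strong Heegaard invariants [Q, Theorem 1.3]. One axiom of tightness requires commutation along all six types of loops. Here edges of $Y_1$ are unoriented, so opposite handleslides are assigned inverse isomorphisms.

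**Corollary D.** *In the definition of a tight Heegaard invariant, for any class of sutured manifolds, it suffices to require commutation along loops of types Tri, I and Pent, keeping the other axioms unchanged.*

Theorems A–C are proved without using the simple connectivity results of [W], [JTZ] or [Q].

### Sources of the methods

Theorem A is an analogue of the Hatcher–Vogtmann degree theorem for $\operatorname{Aut}(F_n)$ [HV]. We follow the Morse-theoretic strategy of McEwen and Zaremsky [MZ], with two differences. Blow-ups of a vertex here form an infinite curve complex rather than a finite complex of partitions. We also use a different height function, for which the whole descending link is homotopy equivalent to an explicit join.

For handlebodies, contractibility of the unfiltered poset is known [G], [PW, Proposition 4.12]. We prove the sutured version by disc surgery in the manner of McCullough [M]. The short list in Theorem B resembles Bene's presentation of the chord slide groupoid [B].

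## 2. Preliminaries

We use standard facts about minimal position of curves, Dehn's lemma, and the following tools (see [Qu], [Bj]).

- **Deflation.** An order-preserving self-map $f$ of a poset with $f(x)\le x$ is a homotopy equivalence onto its image.
- **Quillen's fibre lemma.** A poset map $f$ is a homotopy equivalence if every $\{x:f(x)\ge y\}$ is contractible.
- **Carrier lemma.** Suppose each cell $\tau$ of a CW complex is assigned a subcomplex $A(\tau)$ of a target, monotonically with respect to faces. If each $A(\tau)$ is $(\dim\tau-1)$-connected, there is a map sending each $\tau$ into $A(\tau)$. If each is $(\dim\tau)$-connected, any two such maps are homotopic.

The body $C$ is obtained by adding 1-handles to a thickened surface with no closed components. Hence it is homotopy equivalent to a graph. Also $H_1(C)=H_1(\Sigma)/L$.

The *dual graph* $G_S$ of a system has one vertex for each inner region, a single *root* representing all outer regions, and one edge for each curve. It is connected.

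**Lemma 2.1.** *Let $S$ be a system.*

1. *The span of $S$ in $H_1(\Sigma)$ has dimension $b_1(G_S)$. The null-homologous curves of $S$ are the bridges of $G_S$.*
2. *If $S$ is complete, then $S\setminus\Phi$ is complete exactly when $\Phi$ is a forest in $G_S$. In that case $G_{S\setminus\Phi}=G_S/\Phi$.*
3. *If $S$ is complete, every inner region is a sphere with at least three holes, and every essential simple closed curve in it is a meridian.*

*Proof.* A 2-chain with boundary in $S$ is constant on each region and zero on outer regions. So the relations among the curves of $S$ are exactly the coboundaries of sets of inner vertices. This gives (1). Deleting $\Phi$ collapses each component of $\Phi$ in the dual graph, so (2) follows.

For (3), suppose an inner region $P$ contains two curves meeting once. Intersection with these curves defines two classes in $H^1(\Sigma)$ that vanish on $S$, hence on $L$. They therefore extend to $C$. Capping off $P$ with meridian discs gives a closed surface mapping to $C$ on which their cup product is nonzero. This contradicts $H^2(C)=0$, so $P$ is planar.

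The region is not a disc or an annulus, since the curves of $S$ are essential and distinct and $\Sigma$ has no closed component. Finally, $\pi_1(P)$ is normally generated by its boundary curves, so it maps trivially to $\pi_1(C)$. Dehn's lemma finishes the proof. ∎

A complete system with $r$ inner regions thus has $|\delta|+r$ curves, and $r\le\deg S$. Hence $\dim\mathcal D_k\le k$. Deleting a forest lowers the degree if the forest touches the root, and preserves it otherwise. The degree is bounded in terms of $\Sigma$.

## 3. Contractibility of $\mathcal D$

Let $S$ be a system whose span $U$ is a proper subspace of $L$. Let $\mathcal N(S)$ be the simplicial complex whose simplices are the nonempty systems of meridians that are disjoint from $S$ and have classes outside $U$.

**Lemma 3.1.** *$\mathcal N(S)$ is contractible.*

*Proof.* We first describe a surgery. Let $\beta$ be a meridian. Let $A$ be a finite set of meridians with classes outside $U$, not all disjoint from $\beta$. Put all curves under consideration in pairwise minimal position.

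Lift $\beta$ to a circle $\tilde\beta$ in the universal cover of its component of $C$. Every lift of a meridian bounds a separating disc there. It therefore has even intersection with every closed curve in the preimage of $\Sigma$.

Consider the subarcs of $\tilde\beta$ whose two endpoints lie on one lift of a member of $A$. Choose such an arc $\tilde\varepsilon$ that is minimal under inclusion, with endpoints on a lift $\tilde a$ of $a\in A$. Its interior misses $\tilde a$. Any lift of a member of $A$ that is disjoint from $\tilde a$ meets $\tilde\varepsilon$ an even number of times, hence not at all by minimality.

The projected arc $\varepsilon\subset\beta$ therefore meets $a$ only at its endpoints, both times from the same side. It misses every other member of $A$ disjoint from $a$.

A regular neighbourhood of $a\cup\varepsilon$ is a pair of pants with boundary curves $a,a_1,a_2$. Both $a_1$ and $a_2$ lift to circles, and $[a_1]+[a_2]=[a]$. So one of them, $a^*$, is a meridian with class outside $U$. It meets $\beta$ fewer times than $a$ does. It is disjoint from $a$ and from every member of $A$ disjoint from $a$.

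To see that $\mathcal N(S)$ is nonempty, choose a meridian $a$ with class outside $U$ that has least total intersection with $S$. If it met some $\beta\in S$, surgery with $A=\{a\}$ would reduce that total.

Now fix a vertex $\beta$ of $\mathcal N(S)$, and let $A$ be any finite set of vertices. If some member of $A$ meets $\beta$, perform the surgery. The curve $a^*$ is disjoint from $S$, because $a$ and $\beta$ are. Replacing $a$ by $a^*$ defines a map on the full subcomplex spanned by $A$ that is contiguous to the inclusion. It decreases $\sum_{a\in A}i(a,\beta)$.

Repeating this homotopes the subcomplex into the star of $\beta$. So all homotopy groups of $\mathcal N(S)$ vanish. ∎

**Proposition 3.2.** *$\mathcal D$ is contractible.*

*Proof.* For any system $S$, let $\mathcal D_{\supseteq S}$ be the poset of complete systems containing $S$. We show it is contractible by downward induction on the dimension of the span $U$ of $S$.

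If $U=L$, then $S$ is its least element. Otherwise consider the map
$$T\longmapsto\{t\in T:[t]\notin U\}$$
from $\mathcal D_{\supseteq S}$ to the face poset of $\mathcal N(S)$. The preimage of $\{\tau:\tau\supseteq\sigma\}$ is $\mathcal D_{\supseteq S\cup\sigma}$, which is contractible by induction. Quillen's lemma and Lemma 3.1 complete the induction. Now take $S=\varnothing$. ∎

## 4. The degree theorem

### 4.1. Curves that separate a set of holes

Let $P$ be a sphere with $q\ge3$ holes, and let $M$ be a set of its holes. Let $\operatorname{Sep}(P,M)$ be the complex whose vertices are the essential nonperipheral curves having members of $M$ on both sides. Its simplices are sets of disjoint curves.

A *nontrivial wedge* of spheres has at least one summand. In dimension $-1$ it means the empty set.

**Lemma 4.1.** *If $|M|\ge2$, then $\operatorname{Sep}(P,M)$ is homotopy equivalent to a nontrivial wedge of $(q-4)$-spheres.*

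*Proof.* We adapt the puncture-forgetting argument for curve complexes, which goes back to Harer [H]. Regard the holes as punctures. The complex is empty for $q=3$, and is an infinite discrete set for $q=4$.

Let $q\ge5$. Choose a puncture $p$, outside $M$ if possible. Fill it in to obtain $P'$, and put $M'=M\setminus\{p\}$. Then $|M'|\ge2$. Call a curve *special* if it bounds a disc containing $p$ and exactly one other puncture.

Forgetting $p$ maps the complex of all nonspecial curves of $P$ simplicially to the curve complex of $P'$. By Kent, Leininger and Schleimer [KLS, Theorem 7.1], the preimage of every point is a tree.

Let $Z\subset\operatorname{Sep}(P,M)$ be spanned by the nonspecial vertices. By the choice of $p$, it is the full preimage of $\operatorname{Sep}(P',M')$. A simplicial map with contractible point preimages is a homotopy equivalence, so $Z\to\operatorname{Sep}(P',M')$ is one.

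There are infinitely many special vertices, and no two are adjacent. The link of each lies in $Z$ and maps isomorphically to $\operatorname{Sep}(P',M')$. So each link includes into $Z$ by a homotopy equivalence. Coning off the first link gives a contractible complex. Each further cone adds a suspension of $\operatorname{Sep}(P',M')$ as a wedge summand. The result follows by induction. ∎

### 4.2. A height function

Fix a total order on the set of all meridians. For a complete system $S$, order the vertices $P_0,P_1,\dots,P_r$ of $G_S$ as follows. Let $P_0$ be the root. Given $P_0,\dots,P_{i-1}$, take the least edge with exactly one end among them, and let $P_i$ be its other end.

Let $M_i\neq\varnothing$ be the set of edges joining $P_i$ to earlier vertices. We also view $M_i$ as a set of holes of $P_i$. Define
$$h(S)=\bigl(\deg S,\ |M_1|,\chi(P_1),\ \dots,\ |M_r|,\chi(P_r),\ 0,0,\dots\bigr),$$
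and order these sequences lexicographically. The function $h$ takes finitely many values.

**Lemma 4.2.** *Let $T$ be complete, let $\Phi$ be a nonempty forest in $G_T$, and put $S=T\setminus\Phi$. Let $P_i$ be the first vertex of $G_T$ touched by $\Phi$, and let $\Phi_0$ be the component of $\Phi$ containing it. Then $\Phi_0$ collapses to the vertex of index $i$ in $G_S$, and the earlier vertices are unchanged.*

*If no vertex of $\Phi_0$ other than $P_i$ is adjacent to any of $P_0,\dots,P_{i-1}$, then $h(S)<h(T)$. Otherwise $h(S)>h(T)$.*

*Proof.* If $i=0$, the adjacency condition is vacuous and the degree drops.

Let $i\ge1$. The degrees agree. No edge at $P_0,\dots,P_{i-1}$ is deleted, so the ordering procedure selects the same edges for $S$ and $T$ through step $i$. This proves the first assertion, and shows that the heights agree before the entry $|M_i|$.

If another vertex of $\Phi_0$ is adjacent to one of $P_0,\dots,P_{i-1}$, collapsing $\Phi$ increases $|M_i|$. If not, $|M_i|$ is unchanged and $\chi(P_i)$ decreases, since all inner regions have negative Euler characteristic. ∎

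In particular, adjacent vertices of $\mathcal D$ have different heights. The *descending link* of $S$ is the poset of complete systems comparable to $S$ and of smaller height.

For $j\ge1$, let $\pi(j)<j$ be the least index of a vertex adjacent to $P_j$. Let $E_j$ be the set of edges joining $P_j$ to $P_{\pi(j)}$. Then $\varnothing\ne E_j\subset M_j$.

**Proposition 4.3.** *The descending link of $S$ is homotopy equivalent to the join*
$$E_1*\dots*E_r*\operatorname{Sep}(P_1,M_1)*\dots*\operatorname{Sep}(P_r,M_r),$$
*where each $E_j$ is a discrete set.*

*Proof.* The descending link is the join of its part below $S$ and its part above $S$.

*The part below $S$.* Call a nonempty forest $\Phi$ *descending* if $h(S\setminus\Phi)<h(S)$. Let $P_i$ be its first vertex and $\Phi_0$ the component containing $P_i$. By Lemma 4.2, $\Phi$ is descending exactly when $\pi(j)\ge i$ for every other vertex $P_j$ of $\Phi_0$.

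Put $E=\bigcup E_j$. If $\Phi$ is descending, an edge of $\Phi$ from $P_i$ to $P_j$ forces $\pi(j)=i$. Hence $\Phi\cap E\ne\varnothing$.

The map $\pi$ defines a rooted tree on the indices. So the forests in $E$ are exactly the subsets with at most one edge from each $E_j$. In a component of such a forest, every vertex $P_j$ except the first is joined to $P_{\pi(j)}$. Thus every nonempty forest in $E$ is descending.

Therefore $\Phi\mapsto\Phi\cap E$ is a deflation of the poset of descending forests onto the face poset of $E_1*\dots*E_r$.

*The part above $S$.* Let $T=S\sqcup\sigma$ with $\sigma\neq\varnothing$. If $\sigma$ has a curve in an outer region of $S$, then the forest $\sigma\subset G_T$ touches the root, and $h(T)>h(S)$.

Otherwise $\sigma=\sigma_1\cup\dots\cup\sigma_r$, where $\sigma_i$ is a possibly empty set of disjoint essential nonperipheral curves in $P_i$. Every such choice gives a complete system, by Lemma 2.1(3).

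Let $i$ be least with $\sigma_i\ne\varnothing$. By Lemma 4.2, $h(T)<h(S)$ exactly when the holes $M_i$ do not all lie in one component of $P_i\setminus\sigma_i$. Since $P_i$ is planar, this means that $\sigma_i$ contains a vertex of $\operatorname{Sep}(P_i,M_i)$.

Discarding the curves of $\sigma$ that belong to no $\operatorname{Sep}(P_j,M_j)$ is therefore a deflation onto the face poset of the join of these complexes. ∎

### 4.3. Connectivity

Suppose $\deg S=k\ge1$. If some $|E_j|=1$, the descending link is contractible.

Otherwise call $S$ *critical*. Then every $|M_j|\ge2$. The region $P_j$ has $2-\chi(P_j)$ holes, so by Lemma 4.1 the join $E_j*\operatorname{Sep}(P_j,M_j)$ is, up to homotopy, a nontrivial wedge of spheres of dimension $-\chi(P_j)-1$. The descending link is then a nontrivial wedge of spheres of dimension
$$\sum_j\bigl(-\chi(P_j)\bigr)-1=k-1.$$

Add the vertices of $\mathcal D$ in order of height. Each addition cones off a descending link, so we obtain the following.

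**Proposition 4.4.** *For $k\geq1$, the complex $\mathcal D_k$ is obtained from $\mathcal D_{k-1}$, up to homotopy, by attaching $k$-cells. The group $H_k(\mathcal D_k,\mathcal D_{k-1})$ is nonzero exactly when there is a critical system of degree $k$.* ∎

Hence the pair $(\mathcal D,\mathcal D_k)$ is $k$-connected. By Proposition 3.2, $\mathcal D_k$ is $(k-1)$-connected. This proves the first assertion of Theorem A. Optimality is proved in §7.

We can now identify $\mathcal D_0$. A complete system of degree one has a single inner region, a pair of pants. If this vertex has a loop, the system contains exactly one member of $\mathcal D_0$. Otherwise it contains three, pairwise related by handleslides.

Since $\mathcal D_1$ is connected, every member of $\mathcal D_0$ is obtained from $\delta$ by handleslides. Handleslides preserve the compression body [JTZ, Lemma 2.11], so every member is a cut-system. Conversely, a cut-system consists of meridians forming a basis of $L$. Thus $\mathcal D_0$ is the set of cut-systems, and $Y_1(C)$ is connected.

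## 5. Which loops suffice

### 5.1. The six loops

We write a cut-system as a word in the relevant curves, omitting curves that take no part. For a curve $x$ in a four-holed sphere, $x=ab|cd$ means that $x$ separates the holes $a,b$ from $c,d$.

Two essential nonperipheral curves in a four-holed sphere are *neighbours* if their intersection number is two. This defines the Farey graph. That graph is connected, the link of each vertex is connected, and neighbours induce different partitions of the holes.

The loops of [Q, Definition 4.2] are as follows.

- **Tri:** $ab\to cb\to ca\to ba$, where $a,b,c$ bound a pair of pants.
- **I:** $abcd\to a'bcd\to a'bc'd\to abc'd\to abcd$, where $a$ slides over $b$ and $c$ slides over $d$ along disjoint arcs.
- **II:** $ayc\to dyc\to dyb\to ayb\to ayc$, where $a$ and $c$ slide over $y$ from opposite sides along disjoint arcs, becoming $d$ and $b$.

The other three take place in a four-holed sphere $Q$ with holes $a,b,c,d$, whose interior is embedded and disjoint from the initial cut-system. Let $x=ab|cd$.

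- **III:** $abc\to xbc\to dbc\to x'bc\to abc$, where $x'=ac|bd$ is a neighbour of $x$. Here $a$ slides over $b$ and $c$ in either order.
- **IV:** $ab\to xb\to db\to x'b\to ab$. This is the configuration of III when the holes $b,c$ are the two sides $b^+,b^-$ of one curve $b$.
- **Pent:** $abc\to xbc\to dbc\to dyc\to ayc\to abc$, where $y=bc|ad$ is a neighbour of $x$. Here $a$ slides over $b$, which itself slides over $c$. We denote this loop by $\operatorname{Pent}(a,b,c,d;x,y)$.

### 5.2. Consequences of triangles and pentagons

In this subsection all homotopies take place in $Y^{\{\mathrm{Tri},\mathrm{Pent}\}}(C)$.

**Lemma 5.1.** *Every square of type II is null-homotopic.*

*Proof.* The two pairs of pants of the square form a four-holed sphere with holes $a,b,c,d$, in which $y=bc|ad$. The four holes are distinct curves, since their homology classes are distinct.

Choose a neighbour $x=ab|cd$ of $y$. The loops $\operatorname{Pent}(a,b,c,d;x,y)$ and $\operatorname{Pent}(d,c,b,a;x,y)$ show that both paths
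$$abc\to ayc\to dyc\to dbc,\qquad abc\to ayb\to dyb\to dbc$$
are homotopic to $abc\to xbc\to dbc$. Modulo the triangles $\{abc,ayc,ayb\}$ and $\{dbc,dyc,dyb\}$, the loop formed by these two paths is the given square. ∎

Let $S$ be a complete system whose only inner region is a four-holed sphere $Q$ with distinct holes $a,b,c,d$. It contains four cut-systems $\hat a,\hat b,\hat c,\hat d$, where $\hat a=S\setminus\{a\}$, and so on.

For $x=ab|cd$ in $Q$, let $\Gamma_x\subset Y_1$ be the union of the four triangles
$$\{abc,axc,bxc\},\quad\{abd,axd,bxd\},\quad\{acd,axc,axd\},\quad\{bcd,bxc,bxd\}.$$
Define $\Gamma_x$ similarly for the other partitions. This graph is a square of type II with a triangle on each side. By Lemma 5.1, all loops in it are null-homotopic.

**Lemma 5.2.** *The homotopy class of a path in $\Gamma_x$ between two of $\hat a,\hat b,\hat c,\hat d$ is independent of $x$. In particular, every square of type III is null-homotopic.*

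*Proof.* It suffices to compare neighbours, which we may label $x=ab|cd$ and $y=bc|ad$. The three pentagons
$$\operatorname{Pent}(a,b,c,d;x,y),\quad \operatorname{Pent}(b,a,d,c;x,y),\quad \operatorname{Pent}(a,d,c,b;y,x)$$
each consist of a path in $\Gamma_x$ and a path in $\Gamma_y$. They prove the claim for the pairs $\{\hat a,\hat d\}$, $\{\hat b,\hat c\}$ and $\{\hat a,\hat b\}$ respectively. The other pairs follow by concatenation.

A square of type III consists of two paths from $\hat d$ to $\hat a$, one in $\Gamma_x$ and one in $\Gamma_{x'}$. ∎

**Lemma 5.3.** *Every square of type IV on a component of rank at least three is null-homotopic.*

*Proof.* The image of $Q$ is a two-holed torus bounded by $a$ and $d$. Choose an arc from its boundary to a third curve $c$ of the initial cut-system, with interior disjoint from the torus and the cut-system. The square is symmetric in $a$ and $d$, so assume the arc starts on $d$.

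Sliding $d$ over $c$ along this arc gives a curve $e$ and a pair of pants. Its union with $Q$ is a five-holed sphere. Identify this with a disc having four holes in a row, numbered $1,2,3,4$ and equal to $b^+,a,b^-,c$ respectively.

Write $[i\cdots j]$ for the round curve enclosing consecutive holes. We may choose the identification so that
$$x=[12],\qquad x'=[23],\qquad d=[123],\qquad e=[1234].$$
Put $y=[34]$ and $f=[234]$, and consider the prism
$$\begin{array}{ccccccccccc}
fcb&\to&x'cb&\to&acb&\to&ayb&\to&fyb&\to&fcb\\
\downarrow&&\downarrow&&\downarrow&&\downarrow&&\downarrow&&\downarrow\\
ecb&\to&dcb&\to&xcb&\to&xyb&\to&eyb&\to&ecb.
\end{array}$$
Each vertical edge slides the first curve over $b^+$. The rows are $\operatorname{Pent}(f,c,b,a;x',y)$ and $\operatorname{Pent}(e,c,b,x;d,y)$, both using the side $b^-$.

From left to right, the squares have types III, IV, II, III, II. The second is the given square. All other faces of the prism are null-homotopic, so it is too. ∎

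### 5.3. Simple connectivity

**Proposition 5.4.** *The complex $Y=Y^{\{\mathrm{Tri},\mathrm{I},\mathrm{IV},\mathrm{Pent}\}}(C)$ is simply connected.*

*Proof.* Let $\mathcal R\subset\mathcal D_2$ consist of the systems whose dual graphs have no bridges. Deleting null-homologous curves is a deflation onto $\mathcal R$. So $\mathcal R$ is simply connected, by §4.3.

For $S\in\mathcal R$ and cut-systems $u,v\subset S$, we construct a homotopy class $p_S(u,v)$ of paths in $Y$ from $u$ to $v$, such that
$$p_S(u,v)\,p_S(v,w)=p_S(u,w),\qquad p_S(u,v)=p_T(u,v)\ \text{ if } S\subset T. \tag{1}$$

*Case 1: all inner regions are pairs of pants.* No inner vertex has a loop, since its third edge would be a bridge. The cut-systems in $S$ are the complements of spanning trees of $G_S$. They are the vertices of the following subgraph $\Gamma(S)\subset Y_1$.

| Inner vertices | $\Gamma(S)$ |
|---|---|
| none | a point |
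| one | a slide triangle |
| two, not adjacent | the 1-skeleton of $\Delta^2\times\Delta^2$, whose 2-faces are slide triangles and squares of type I |
| two, joined by one edge $x$ | $\Gamma_x$ |
| two, joined by two edges | two slide triangles sharing a vertex |

In each case $\Gamma(S)$ is connected and its loops are null-homotopic in $Y$. Let $p_S(u,v)$ be the class of any path in $\Gamma(S)$.

*Case 2: the only inner region is a four-holed sphere $Q$.* Choose an essential nonperipheral curve $x\subset Q$ that is not null-homologous, and put $p_S=p_{S\cup\{x\}}$. If the four holes are distinct curves, this is independent of $x$ by Lemma 5.2.

Otherwise the holes are $a,b^+,b^-,d$, and the cut-systems in $S$ are $ab$ and $db$. The path between them is $ab\to xb\to db$. The permitted curves $x$ are those not inducing the partition $ad|b^+b^-$. They span a connected subgraph of the Farey graph, because a path can be rerouted through the link of any excluded vertex. Two permitted neighbours give a square of type IV. So $p_S$ is again independent of $x$.

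The first identity in (1) is clear. For the second, the only nontrivial case is when $T$ has two inner vertices and $S$ is obtained by deleting one edge. If that edge touches the root, then $\Gamma(S)\subset\Gamma(T)$. Otherwise the identity is the definition in Case 2.

Choose a cut-system $u_S\subset S$ for each $S\in\mathcal R$. By (1), sending $S\subset T$ to $p_T(u_S,u_T)$ defines a functor from $\mathcal R$ to the fundamental groupoid of $Y$. Any edge loop $u_0,u_1,\dots,u_m=u_0$ in $Y$ represents the image of the loop
$$u_0\subset u_0\cup u_1\supset u_1\subset u_1\cup u_2\supset\dots\supset u_m$$
in $\mathcal R$. Since $\mathcal R$ is simply connected, the edge loop is null-homotopic. ∎

Proposition 5.4 and Lemma 5.3 prove the "if" direction of Theorem B. In particular they recover Qin's theorem.

**Proof of Corollary D.** Suppose an invariant commutes along Tri, I and Pent and satisfies the other axioms. By Lemmas 5.1 and 5.2 it commutes along II and III.

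Given a square of type IV, stabilize its four diagrams in one small disc near the boundary of the relevant component of $\Sigma$. The result is a square of type IV on a component of rank at least three. The invariant commutes along it by Lemma 5.3. The commutativity axiom says that handleslides commute with this stabilization, so the monodromies of the two squares are conjugate. Both are therefore trivial. ∎

## 6. Which loops are necessary

We prove the "only if" direction of Theorem B. For each required type, we show that a loop of that type survives when the other five types are filled.

**Triangles.** A handleslide gives a bijection between its two cut-systems, fixing the common curves. An edge loop therefore permutes the curves of its initial vertex. Let $\epsilon\in\mathbb F_2$ be the parity of this permutation. The formulas in §5.1 show that $\epsilon=0$ on all squares and pentagons, while $\epsilon=1$ on triangles.

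**Pentagons.** Let $\ell$ be the length of an edge loop modulo two. The homomorphism $\epsilon+\ell$ vanishes on triangles and all squares, and equals $1$ on pentagons.

**Squares of type I.** In this paragraph, letters denote homology classes. To an edge on which $a$ slides over $b$, assign
$$\omega=b\otimes\sum_{z}z\ \in L\otimes L,$$
where $z$ runs over the curves of the cut-system other than $a$ and $b$. This does not depend on the direction of the edge.

The sum of all classes in a cut-system changes by $b$ along this edge. So the classes slid over sum to zero around any loop. Consequently, curves that take no part in a loop contribute zero to its total $\omega$-value, and we may omit them.

The totals for the loops in §5.1 are as follows.

- Tri and IV give $0$, since no third curve takes part.
- III gives $2(b\otimes c+c\otimes b)=0$.
- II gives $y\otimes(c+d+b+a)=0$.
- Pent gives $b\otimes c+c\otimes b+c\otimes d+y\otimes c+c\otimes a$. This is $0$, because $a+d=y=b+c$.
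- I gives $b\otimes(c+c')+d\otimes(a+a')=b\otimes d+d\otimes b$. This is nonzero, because $b$ and $d$ are independent.

Thus $\omega$ is a cocycle on the complex without type I cells, and it detects every square of type I.

**Squares of type IV in rank two.** Let $\Sigma_0$ be a component of rank two. Let $Y'$ be its handleslide graph with only the slide triangles filled.

Restriction to $\Sigma_0$ maps $Y_1(C)$ to $Y'$, collapsing slides on other components. Loops of types II, III and Pent need three curves on one component, so they map to points. A square of type I maps into an edge, and a triangle maps to a triangle or a point. Hence the map extends over all cells not of type IV.

Each edge of $Y'$ lies in exactly one slide triangle, determined by the union of its endpoints. So $Y'$ deformation retracts to the graph joining the centre of each triangle to its three vertices. A square of type IV on $\Sigma_0$ passes through four distinct vertices and four distinct triangles. It becomes an embedded cycle of length eight in this graph, and is therefore essential.

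This completes the proof of Theorem B. ∎

## 7. Locality and optimality

For a complete system $S$, let $W=W(S)\subset\Sigma$ be the union of its closed inner regions. Each component of $W$ has nonempty boundary and negative Euler characteristic, and $\chi(W)=-\deg S$. Let $R\subset S$ be the curves outside $W$. These are the loops at the root of $G_S$.

Let $\mathcal D[S]$ be the poset of complete systems each of whose curves belongs to $R$ or can be isotoped into $W$. Put $\mathcal D_k[S]=\mathcal D[S]\cap\mathcal D_k$.

**Lemma 7.1.** *There is a sutured compression body $C_W$ on $W$ such that $T\mapsto T\cup R$ is an isomorphism $\mathcal D(C_W)\to\mathcal D[S]$ preserving inner regions.*

*Consequently, $\mathcal D[S]$ is contractible and $\mathcal D_k[S]$ is $(k-1)$-connected. If $T\in\mathcal D[S]$, then $\deg T\le\deg S$ and $\mathcal D[T]\subset\mathcal D[S]$.*

*Proof.* A 2-chain with boundary in $W\cup R$ vanishes on the outer regions of $S$. Hence
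$$H_1(W)\oplus\mathbb F_2^{R}\longrightarrow H_1(\Sigma)$$
is injective.

Choose a cut-system $u\subset S$. It contains $R$. Push $u\setminus R$ into the interior of $W$. These curves are homologically independent, so they form an attaching set. Let $C_W$ be its compression body and $L_W$ its span. Then
$$L=L_W\oplus\langle R\rangle,\qquad L\cap H_1(W)=L_W.$$

It follows that $H_1(C_W)\to H_1(C)$ is injective. A homomorphism of finitely generated free groups that is injective on mod 2 homology is injective: its image is free of the same rank as the source, and free groups of finite rank are Hopfian. So each component of $C_W$ is $\pi_1$-injective in $C$. By Dehn's lemma, a curve in $W$ is a meridian of $C_W$ exactly when it is a meridian of $C$.

The boundary curves of $W$ are essential and pairwise nonisotopic. Thus isotopy and disjointness of essential curves in $W$ can be tested in either $W$ or $\Sigma$. The splitting of $L$ now shows that the members of $\mathcal D[S]$ are exactly the systems $T\cup R$ with $T\in\mathcal D(C_W)$.

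A region of $T$ meeting $\partial W$ extends to an outer region in $\Sigma$, and the other regions of $T$ are unchanged. So inner regions are preserved. The remaining assertions follow from this, Proposition 3.2 and §4.3. ∎

**Optimality in Theorem A.** Let $C=H_g$ and $0\le k\le2g-3$. Cutting $\Sigma$ along $\delta$ gives a disc with $2g$ holes. Choose a curve $z$ enclosing $k+2$ of these holes, including exactly one of the two copies of some $\delta_1\in\delta$.

The system $S=\delta\cup\{z\}$ has degree $k+1$. Its single inner vertex is joined to the root by both $z$ and $\delta_1$. Thus the corresponding system in $\mathcal D(C_W)$ is critical. Since $\mathcal D[S]=\mathcal D_{k+1}[S]$ is contractible, Proposition 4.4 gives
$$\widetilde H_k(\mathcal D_k[S])\cong H_{k+1}(\mathcal D[S],\mathcal D_k[S])\ne0.$$
This group injects into $\widetilde H_k(\mathcal D_k)$, because $\dim\mathcal D_k\le k$.

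Finally, the largest possible degree is $-\chi(\Sigma)=2g-1$. A system of this degree has an annulus as its outer region. Then $|E_1|=1$, so the system is not critical. Hence $\mathcal D_{2g-2}\simeq\mathcal D$ is contractible. ∎

**Proof of Theorem C.** Assign to each cell of $Y_2=Y_2(C)$ a complete system, its *support*. For a vertex, an edge, or a cell of type Tri, I or II, take the union of its vertices. For types III, IV and Pent, take the initial cut-system together with the curve $d$ of §5.1. In each case the degree of the support is at most the dimension of the cell.

We construct $Y_2\subset Y_3\subset\cdots$ so that every $k$-cell has a support of degree at most $k$. Write $Y_k[S]$ for the union of the cells of $Y_k$ with support in $\mathcal D[S]$. Each cell with support $T$ will be attached to cells with support in $\mathcal D[T]$, as is already true in $Y_2$. By Lemma 7.1, $Y_k[S]$ is then a subcomplex. We also allow the symbol $S=\infty$, with $\mathcal D[\infty]=\mathcal D$ and $Y_k[\infty]=Y_k$.

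Our inductive claim is that every $Y_k[S]$ is $(k-1)$-connected. For a complete system $S$, Lemma 7.1 identifies $Y_2[S]$ with $Y_2(C_W)$, since each cell is described within the inner regions of its support. So the case $k=2$ follows from Proposition 5.4.

Suppose $Y_k$ has been constructed. For every complete system $T$ of degree at most $k+1$, attach $(k+1)$-cells with support $T$ along generators of $\pi_k(Y_k[T])$. Call the result $Y_{k+1}$. Then $Y_{k+1}[T]$ is $k$-connected for all such $T$.

Now let $S$ be arbitrary. The carrier lemma gives maps
$$Y_k[S]\xrightarrow{\ \psi\ }\mathcal D_{k+1}[S]\xrightarrow{\ \varphi\ }Y_{k+1}[S]$$
as follows.

- The map $\psi$ sends a cell with support $T$ into the contractible complex $\mathcal D[T]$.
- The map $\varphi$ sends a simplex $T_0\subset\dots\subset T_j$ into the $k$-connected complex $Y_{k+1}[T_j]$. It exists because $j\le k+1$.

Both $\varphi\psi$ and the inclusion send a cell with support $T$ into $Y_{k+1}[T]$. These carriers are $k$-connected, so the two maps are homotopic.

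By Lemma 7.1, $\mathcal D_{k+1}[S]$ is $k$-connected. Thus $\psi$ is null-homotopic, and so is the inclusion of the $k$-skeleton of $Y_{k+1}[S]$. Hence $Y_{k+1}[S]$ is $k$-connected, which completes the induction.

The union $\bigcup_kY_k$ is therefore contractible. A $k$-cell with support $T$ lies in $Y_k[T]$, whose vertices differ only by curves in $W(T)$, and $\chi(W(T))\ge-k$.

Finally, $Y_2$ is simply connected and $\pi_2(Y_3)=0$. So the attaching maps of the 3-cells generate $\pi_2(Y_2)$. Each lies in some $Y_2[T]\cong Y_2(C_{W(T)})$ with $\deg T\le3$. ∎

## References

[AM] M. Abouzaid and C. Manolescu, *Canonical orientations in Heegaard Floer theory*, arXiv:2510.20062.

[B] A. J. Bene, *A chord diagrammatic presentation of the mapping class group of a once bordered surface*, arXiv:0802.2747.

[Bj] A. Björner, *Topological methods*, in Handbook of Combinatorics, Elsevier, 1995.

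[G] J. Giansiracusa, *The framed little 2-discs operad and diffeomorphisms of handlebodies*, arXiv:1008.3272.

[H] J. Harer, *The virtual cohomological dimension of the mapping class group of an orientable surface*, Invent. Math. 84 (1986).

[HV] A. Hatcher and K. Vogtmann, *Cerf theory for graphs*, J. London Math. Soc. 58 (1998).

[JTZ] A. Juhász, D. Thurston and I. Zemke, *Naturality and mapping class groups in Heegaard Floer homology*, Mem. Amer. Math. Soc. 273 (2021); arXiv:1210.4996.

[KLS] R. P. Kent IV, C. J. Leininger and S. Schleimer, *Trees and mapping class groups*, J. Reine Angew. Math. 637 (2009); arXiv:math/0611241.

[M] D. McCullough, *Virtually geometrically finite mapping class groups of 3-manifolds*, J. Differential Geom. 33 (1991).

[MZ] R. McEwen and M. C. B. Zaremsky, *A combinatorial proof of the Degree Theorem in Auter space*, arXiv:0907.4642.

[PW] D. Petersen and R. D. Wade, *The handlebody group is a virtual duality group*, arXiv:2405.15515.

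[Q] Q. Qin, *Loops of handleslides for sutured diagrams*, arXiv:2508.04042.

[Qu] D. Quillen, *Homotopy properties of the poset of nontrivial p-subgroups of a group*, Adv. Math. 28 (1978).

[W] B. Wajnryb, *Mapping class group of a handlebody*, Fund. Math. 158 (1998).
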